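\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Sd}{\mathcal S^d}
\newcommand{\M}{\mathcal M}
\newcommand{\cH}{\mathcal H}
\newcommand{\ep}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\oF}{\overline F}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator*{\osc}{osc}

\begin{document}
\title[The surface term in periodic approximations]{The surface term in the periodic approximation of fully nonlinear elliptic equations in random media}
\author{Claude}
\date{Autonomous unpublished manuscript}

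\begin{abstract}
We identify the leading term of the error made when the effective nonlinearity $\oF$ of a fully nonlinear uniformly elliptic equation in a random medium is computed from a periodized sample of side $L$. In dimension $d\ge3$, for a gluing layer of fixed width and at every Hessian $P$,
$$\oF_L(P)=\oF\big(P-L^{-1}K(P)\big)+O(L^{-1-\beta}),$$
where $K(P)$ is a deterministic diagonal matrix and $\beta>0$ is explicit. The rate $1/L$ is optimal and does not depend on the ellipticity. For thick layers and $d\geq 2$ we obtain a similar expansion with an explicit coefficient. The results hold for nonconvex, nonsmooth operators depending in a Lipschitz way on i.i.d.\ Gaussian variables, and for Bellman operators depending on arbitrary i.i.d.\ variables.
\end{abstract}

\maketitle

\section{Introduction}

\noindent The usual way to compute the effective nonlinearity of a random equation is to cut out a large cube, glue its opposite faces and solve the resulting periodic cell problem. In this paper we determine the order and the leading term of the error of this procedure for the uniformly elliptic equation
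\begin{equation}\label{eq}
F\big(D^2u^\ep,\tfrac x\ep,\omega\big)=0 .
\end{equation}

\noindent We first recall what is known about \eqref{eq}. Homogenization was proved by Papanicolaou and Varadhan \cite{PV} for linear equations and by Caffarelli, Souganidis and Wang \cite{CSW} in general. Caffarelli and Souganidis \cite{CS} gave the first rate in the nonlinear case. Armstrong and Smart \cite{AS} obtained an algebraic rate under a finite range of dependence, with a small exponent depending on the dimension and the ellipticity. For linear equations in i.i.d.\ media the optimal estimates for the cell problem are due to Armstrong and Lin \cite{AL}.
\vskip.05in

\noindent Periodic approximations have been studied mostly in divergence form; see Owhadi \cite{Ow}, Bourgeat and Piatnitski \cite{BP}, Gloria, Neukamm and Otto \cite{GNO} and, for monotone operators, Fischer and Neukamm \cite{FN}. For linear equations of this type, Clozeau, Josien, Otto and Xu \cite{CJOX} showed that periodizing the law of the medium gives a bias of order $L^{-d}$, and argued heuristically that periodizing a sample gives a bias of order $L^{-1}$.
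\vskip.05in

\noindent For \eqref{eq} the problem was taken up by Cardaliaguet and Souganidis \cite{CaS}. They keep $F$ inside a cube of side $L$ and interpolate to a fixed homogeneous operator in a boundary layer of width $w=\eta L$. They prove that the periodic ergodic constant $\oF_L$ converges to $\oF$ in every stationary ergodic medium. When the approximate correctors converge at a rate $\lambda(L)$, they bound the error by $C(\eta^{1/d}+\lambda(L)\eta^{-2})$, which is of order $\lambda(L)^{1/(2d+1)}$ for the best $\eta$. Together with \cite{AS}, this gives a small and unspecified power of $L$. We know of no later improvement for nonlinear $F$.
\vskip.05in

\noindent We describe our results informally. Precise statements are in Section \ref{s:results}.
\vskip.05in

\noindent{\it Thin layers:} Let $d\ge 3$ and keep $w$ fixed. We show that the gluing forces the normal derivative of the corrector to jump, across the faces orthogonal to $e_i$, by a deterministic amount $\kappa_i(P)$. A periodic function must compensate this jump by bending with curvature $-\kappa_i(P)/L$ inside the cube. Periodization therefore evaluates the effective nonlinearity at a slightly wrong Hessian:
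\begin{equation}\label{informal}
\oF_L(P)=\oF\big(P-L^{-1}K(P)\big)+O(L^{-1-\beta}),\qquad K=\diag(\kappa_1,\dots,\kappa_d).
\end{equation}
This holds for all $P$, including the corners of $\oF$. The term of order $1/L$ is present in general. It disappears if one periodizes the law instead of the sample and, for almost every $P$, Richardson extrapolation removes it.
\vskip.05in

\noindent{\it Thick layers:} If $w$ grows like a power of $L$, as in \cite{CaS}, and $d\ge2$, then $\oF_L(P)=\oF(P-\eta K^*(P))+o(\eta)$ with an explicit diagonal matrix $K^*$. The error is thus proportional to $\eta$, and thin layers are the better choice.
\vskip.05in

\noindent{\it The method:} To see a surface term one must first know that the error in the bulk is $o(1/L)$, that is, that the correctors are strictly sublinear and not just subquadratic. We follow the plan used for linear equations in \cite{AL}: a small algebraic rate gives large-scale regularity, which is then combined with concentration of measure. In our setting there is no Green's function, and solutions need not have bounded second derivatives. We use instead a local Lipschitz estimate for the dependence of a solution on the operator which involves only the oscillation of its gradient, an improvement of the Alexandroff--Bakelman--Pucci (ABP) estimate for square summable sources, and a finite bootstrap on the exponent. We then construct the jumps $\kappa_i$ and put the faces together with a barrier which makes the edges of the cube negligible. Concentration was combined with singular barriers, for random boundary data, by Feldman, Kim and Souganidis \cite{FKS}. For interfaces in linear homogenization see Hairer and Manson \cite{HM} and Josien and Raithel \cite{JR}.
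\vskip.05in

\noindent Our assumptions on the randomness are stronger than those of \cite{CaS}. We do not treat nonconvex operators depending on discrete variables, media which are only known to have a finite range of dependence, or the Hamilton--Jacobi equations also considered in \cite{CaS}.

\subsection*{Organization of the paper}
The introduction ends with the notation and the standard facts we need. Section \ref{s:results} contains the hypotheses and the main results, and Section \ref{s:det} the deterministic estimates. In Section \ref{s:cell} we estimate the error in the bulk. Thin layers are treated in Section \ref{s:thin} and thick layers in Section \ref{s:thick}.

\subsection*{Notation and conventions}
Throughout $d\ge2$, and $L$ is a large integer. We write $\Sd$ for the symmetric $d\times d$ matrices, $|X|$ for the operator norm and $\|u\|$ for the supremum norm. Periodic means $L\Z^d$-periodic unless another period is named. Differential inequalities hold in the viscosity sense \cite{CIL}. We fix $\Lambda>1$ and set
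$$\M^+(X)=\Lambda\tr X_+-\tr X_-,\qquad \M^-(X)=-\M^+(-X),$$
\begin{equation}\label{exponents}
\delta=\frac1{2\Lambda},\qquad \sigma=\delta\,\frac{d-2}{2d-2}\in[0,\tfrac14).
\end{equation}
An operator $G(X,x)$ is {\it admissible}, with constant $C_0$, if
\begin{gather*}
\M^-(X-Y)\le G(X,x)-G(Y,x)\le \M^+(X-Y),\\
|G(0,x)|\le C_0,\qquad |G(X,x)-G(X,y)|\le C_0(1+|X|)|x-y| .
\end{gather*}
Our operators increase in $X$, so their sign is opposite to that in \cite{CaS}.

\subsection*{Standard facts}
Let $G$ be admissible. The comparison principle holds \cite[Theorem III.1]{IL} and implies that, for continuous $u,v,f,g$,
\begin{equation}\label{diff}
G(D^2u,x)\ge f\ \text{ and }\ G(D^2v,x)\le g\quad\Longrightarrow\quad \M^+(D^2(u-v))\ge f-g .
\end{equation}
The Dirichlet problem in a ball is solvable by Perron's method. A solution of $G(D^2u,x)=f$ in $B_4$ is $C^1$, and \cite[Theorem 2.1]{Sw}
\begin{equation}\label{C1}
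\sup_{B_2}|Du|\le C(d,\Lambda,C_0)\big(1+\sup_{B_4}|u|+\sup_{B_4}|f|\big).
\end{equation}
It is $C^2$ if $G$ is convex in $X$ and $f$ is Lipschitz \cite[Theorems 6.6 and 8.1]{CC}. We also use the ABP estimate, the Krylov--Safonov estimate and the interior $C^{1,\alpha_0}$ estimate for equations independent of $x$, where $\alpha_0=\alpha_0(d,\Lambda)\in(0,1)$; see \cite[Chapters 3--5]{CC}.

If $G$ is also periodic and $f$ is periodic and Lipschitz, we denote by $U(G,f)$ the periodic solution of
$$L^{-2}u=G(D^2u,x)+f .$$
We abbreviate $U(G)=U(G,0)$ and $S[f]=U(\M^+,f)$. By \eqref{diff},
\begin{equation}\label{S}
U(G,f)-U(G,g)\le S[f-g].
\end{equation}
The map $S$ is monotone, positively homogeneous and, by \eqref{S}, subadditive. Comparison with constants and \eqref{C1} give
\begin{equation}\label{crude}
\|U(G)\|+\|DU(G)\|\le CL^2 .
\end{equation}
Finally, there is a unique constant $\lambda$ for which $G(D^2\chi,x)=\lambda$ has a periodic solution \cite{E}. By \eqref{diff}, it lies between the minimum and the maximum of $L^{-2}U(G)$.

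\section{Approximations and their expansion}\label{s:results}

\subsection*{The hypotheses}
Let $\omega=(\omega_z)_{z\in\Z^d}$ be i.i.d.\ with values in a standard Borel space, and let $(T_z\omega)_y=\omega_{y+z}$. We assume that $F$ is measurable and that there are $C_0\ge1$ and an integer $\ell\ge 1$ such that, for all $\omega$ and all $z\in\Z^d$,
\begin{equation}\label{H}
\begin{cases}
F(\cdot,\cdot,\omega)\text{ is admissible with constant }C_0,\\
F(X,x+z,\omega)=F(X,x,T_z\omega),\\
F(X,x,\omega)\text{ depends only on the $\omega_y$ with $|y-x|_\infty\le\ell$.}
\end{cases}
\end{equation}
We also fix a deterministic operator $F_0=F_0(X)$, admissible with constant $C_0$, which fills the gluing layer. In the whole paper we assume \eqref{H} and {\it one} of the following conditions.
\begin{itemize}
\item[(G)] The $\omega_z$ are standard Gaussian vectors in some $\R^k$, and
$$|F(X,x,\omega)-F(X,x,\omega')|\le C_0(1+|X|)\max_{|z-x|_\infty\le\ell}|\omega_z-\omega'_z| .$$
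\item[(C)] $F$ and $F_0$ are convex in $X$. The law of $\omega_0$ is arbitrary.
\end{itemize}
Condition (G) allows Isaacs operators whose diffusion matrices and running costs are Lipschitz functions of Gaussian or uniform variables. Condition (C) allows linear and Bellman operators on smoothed random checkerboards and Poisson clouds. Concave operators reduce to (C) by passing to $-F(-X,x,\omega)$.

Let $\oF$ be the effective nonlinearity, which is admissible and independent of $x$. The only result on homogenization that we use is the following case of \cite[Theorem 1.2]{AS}, after a dilation which makes the range of dependence equal to one. There is $\gamma_0=\gamma_0(d,\Lambda)\in(0,1]$ such that, for $r\ge1$, the solution of $F(P+D^2\phi,x,\omega)=\oF(P)$ in $B_r$ with $\phi=0$ on $\partial B_r$ satisfies
\begin{equation}\label{AS}
\Prob\big[\|\phi\|>Cr^{2-\gamma_0}\big]\le Ce^{-cr},
\end{equation}
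where $C$ and $c$ depend only on $d,\Lambda,C_0,\ell$ and a bound on $|P|$.

\subsection*{The periodic approximation}
Let $\omega^L$ be the periodic family which agrees with $\omega$ on $\{0,\dots,L-1\}^d$. Let $\theta:\R\to[0,1]$ be Lipschitz and supported in $[-w,w]$, where $1\le w<L/2$, and put $\theta_L(t)=\sum_{n\in\Z}\theta(t-nL)$. For $I\subset\{1,\dots,d\}$ define
$$\zeta^I(x)=1-\prod_{i\in I}\big(1-\theta_L(x_i)\big),\qquad
F^I_L(X,x)=(1-\zeta^I(x))F(X,x,\omega^L)+\zeta^I(x)F_0(X).$$
We drop the superscript when $I=\{1,\dots,d\}$. The hyperplanes $\{x_i\in L\Z\}$ are the {\it seams}, and their $w$-neighborhoods are the {\it layers}. The periodic approximation $\oF_L(P)$ is the random constant for which there is a periodic solution of
\begin{equation}\label{cell}
F_L(P+D^2\chi,x)=\oF_L(P)\quad\text{in }\R^d .
\end{equation}
If $\theta=1$ on $[-\ell-1,\ell+1]$, then $F_L$ is built only from the values of $F(\cdot,\cdot,\omega)$ in $[0,L)^d$. This is the scheme of \cite{CaS}, with a cut-off of product form. The choice $\theta=0$ is the periodization of the law.

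The {\it data} are $d,\Lambda,C_0,\ell$, a bound $R$ on $|P|$ and, when $\theta$ is fixed, $w$ and the Lipschitz constant of $\theta$. Constants $C,c$ depend only on the data. Following \cite{EKY}, for a random $Z$ and a deterministic $t>0$, both depending on $L$, we write $Z\prec t$ if for all $\ep,q>0$
$$\Prob\big[|Z|>L^\ep t\big]\le C_{\ep,q}L^{-q},$$
with $C_{\ep,q}$ depending only on $\ep$, $q$ and the data. This relation is preserved by suprema over polynomially many variables. It implies $\E|Z|\prec t$ when $|Z|$ and $1/t$ are bounded by a power of $L$. An event is {\it likely} if its complement has probability $O(L^{-q})$ for every $q$.

\subsection*{The approximation results}

\begin{thm}[Thin layers]\label{t:thin}
Let $d\ge3$, fix $\theta$ and put $\beta=1/(40\Lambda^2)$. There is a deterministic, locally H\"older continuous map $K$ from $\Sd$ to the diagonal matrices such that, for all $R,q>0$,
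$$\Prob\Big[\sup_{|P|\le R}\big|\oF_L(P)-\oF\big(P-L^{-1}K(P)\big)\big|>L^{-1-\beta}\Big]\le C_qL^{-q}.$$
If $\theta=0$, then $K=0$.
\end{thm}

\noindent By the Borel--Cantelli lemma, almost surely $\oF_L-\oF=O(1/L)$ locally uniformly, and
$$\lim_{L\to\infty}L\big(\oF_L(P)-\oF(P)\big)=\oF'\big(P;-K(P)\big)$$
at every $P$ where this one-sided directional derivative exists. This covers almost every $P$ in general, and every $P$ under (C), since $\oF$ is then convex. At these points $2\oF_{2L}(P)-\oF_L(P)=\oF(P)+o(1/L)$.

The order $1/L$ is optimal for every medium and every Hessian, in the following sense.

\begin{prop}\label{p:sharp}
In the setting of Theorem \ref{t:thin}, let $K^t$ be the map obtained when $F_0$ is replaced by $F_0+t$. Then, for all $P$ and $t<t'$,
$$K^t(P)-K^{t'}(P)\ge\frac{t'-t}{\Lambda}\Big(\int_\R\theta\Big)I_d .$$
In particular, if $\theta\ne0$, then for each $P$ there is at most one $t$ for which the error $\oF_L(P)-\oF(P)$ is $o(1/L)$.
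\end{prop}

\noindent For thick layers, fix a Lipschitz profile $\Theta:\R\to[0,1]$ supported in $[-1,1]$. For $\tau\in[0,1]$ let $\oF^{[\tau]}$ be the effective nonlinearity of $F^{[\tau]}=(1-\tau)F+\tau F_0$. By ellipticity there is a unique number $k_i(\tau)=k_i(\tau,P)$ with
$$\oF^{[\tau]}\big(P+k_i(\tau)\,e_i\otimes e_i\big)=\oF(P).$$
Let $K^*(P)$ be the diagonal matrix with entries $K_i^*=\int_{-1}^1k_i(\Theta(t))\,dt$.

\begin{thm}[Thick layers]\label{t:thick}
Let $d\ge2$, $a_0\in(0,\frac12]$, $L^{a_0}\le w\le L^{1-a_0}$, $\theta=\Theta(\cdot/w)$ and $\eta=w/L$. Then
$$\oF_L(P)-\oF\big(P-\eta K^*(P)\big)\prec\eta\,\big(\eta^\delta+w^{-1/2}\big).$$
The constants depend on $a_0$ and $\Theta$, but not on $w$.
\end{thm}

\section{Deterministic estimates}\label{s:det}

\subsection*{Localization and barriers}
The first lemma is a quantitative form of the perturbed test function method \cite{E}.

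\begin{lem}\label{l:loc}
Let $B=B_r(x_0)$, and let all functions be continuous in $\overline B$.
\begin{itemize}
\item[(i)] If $\M^+(D^2v)\ge m$ in $B$, then $m\le 2d\Lambda r^{-2}(\sup_Bv-v(x_0))$.
\item[(ii)] Let $G$ be admissible, with $G(D^2\chi,x)\ge\lambda$ and $G(D^2\phi,x)\le\lambda'$ in $B$. If $b$ is smooth and $\chi-\Psi-b$ has its maximum over $B$ at $x_0$, then
$$\lambda\le\lambda'+2d\Lambda r^{-2}\osc_B(\phi-\Psi)+\sup_B\M^+(D^2b).$$
\end{itemize}
\end{lem}

\begin{proof}
In (i) we may assume $m>0$, and we apply the maximum principle to $v-m|x-x_0|^2/(2d\Lambda)$. For (ii) take $v=\chi-\phi-b$. Then $\M^+(D^2v)\ge\lambda-\lambda'-\M^+(D^2b)$ by \eqref{diff}, while $\sup_Bv-v(x_0)\le\osc_B(\phi-\Psi)$.
\end{proof}

\noindent For a nonempty $I\subset\{1,\dots,d\}$ and $\rho\ge1$ let
$$N_I(\rho)=\{x:\dist(x_i,L\Z)\le\rho\ \text{ for all }i\in I\}.$$
Set $\gamma_I=1$ if $|I|=1$ and $\gamma_I=1+\delta$ otherwise. In subscripts we write $i$ and $ij$ for $\{i\}$ and $\{i,j\}$.

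\begin{lem}\label{l:bar}
There is a smooth periodic function $b_{I,\rho}$ with
$$\M^+(D^2b_{I,\rho})\le-\one_{N_I(\rho)}+C(\rho/L)^{\gamma_I}\quad\text{and}\quad\|b_{I,\rho}\|\le CL^2(\rho/L)^{\gamma_I}.$$
Consequently $S[f]\le CL^2(\rho/L)^{\gamma_I}$ if $f$ is bounded above by the indicator of a translate of $N_I(\rho)$.
\end{lem}

\begin{proof}
If $\rho>L/(4\sqrt d)$, take $b_{I,\rho}=0$. Otherwise let $y=(x_i)_{i\in I}$, $p=2-\gamma_I$, $q=\rho^2+|y|^2$ and $g=-q^{p/2}$. If $|I|=1$, then $\M^+(D^2g)=-\rho^2q^{-3/2}$. If $|I|\ge2$, the Hessian of $g$ in $y$ has the eigenvalue $-pq^{p/2-1}$ with multiplicity $|I|-1$, and its remaining eigenvalue is at most $\delta pq^{p/2-1}$. Since $\Lambda\delta=\frac12$, we get $\M^+(D^2g)\le-\frac p2q^{p/2-1}$.

In both cases $\M^+(D^2g)\le0$ everywhere, and $\M^+(D^2g)\le-c\rho^{-\gamma_I}$ for $|y|_\infty\le\rho$. Multiply $c^{-1}\rho^{\gamma_I}g$ by a cut-off at scale $L$ which equals $1$ for $|y|\le L/4$ and vanishes for $|y|\ge L/3$, and extend periodically. Where the cut-off varies, the Hessian is $O(\rho^{\gamma_I}L^{p-2})$. This gives the two bounds. For the last claim, a translate of $b_{I,\rho}+C'L^2(\rho/L)^{\gamma_I}$ is a supersolution when $C'$ is large.
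\end{proof}

\subsection*{Square summable sources}
Fix a Lipschitz $\xi:\R^d\to[0,1]$ which equals $1$ for $|x|_\infty\le\ell+2$ and vanishes for $|x|_\infty\ge\ell+3$. For a periodic real family $a=(a_z)_{z\in\Z^d}$ let
$$f_a(x)=\sum_{z\in\Z^d}a_z\,\xi(x-z),$$
and let $|a|_p$ be the $\ell^p$ norm of $a$ over one period. The ABP estimate alone gives the next lemma with $L$ in place of $L^{1-\sigma}$. The gain is the reason why the surface term dominates when $d\ge3$.

\begin{lem}\label{l:l2}
If $G$ is admissible and periodic, then
$$\|U(G,f_a)-U(G,f_{a'})\|\le CL^{1-\sigma}|a-a'|_2 .$$
\end{lem}

\begin{proof}
By \eqref{S} it is enough to bound $S[f_a]$ for $a\ge0$. Lemma \ref{l:bar} with $I=\{1,\dots,d\}$ and subadditivity give
\begin{equation}\label{l1}
S[f_a]\le CL^{1-\delta}|a|_1 .
\end{equation}
Next let $u=S[f_a]$ have maximum $m>0$ at $x_0$, and set
$$v=u-m+\frac m{8d\Lambda}\big(1-L^{-2}|x-x_0|^2\big).$$
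Then $v\le0$ on $\partial B_L(x_0)$. Where $v>0$ we have $u\ge m/2$, and hence $\M^+(D^2v)\ge L^{-2}u-f_a-m/(4L^2)\ge-f_a$. The ABP estimate in $B_L(x_0)$ yields
\begin{equation}\label{ld}
S[f_a]\le CL|a|_d .
\end{equation}
Now let $|a|_2=1$ and $t>0$. Applying \eqref{l1} to $a\one_{\{a>t\}}$ and \eqref{ld} to $a\one_{\{a\le t\}}$, we find
$$S[f_a]\le C\big(L^{1-\delta}t^{-1}+Lt^{1-2/d}\big).$$
For $t=L^{-\delta d/(2d-2)}$ both terms equal $L^{1-\sigma}$.
\end{proof}

\subsection*{Dependence on the operator}
For $u\in C^1(\R^d)$ set
$$h(u)=1+\sup_{|x-y|\le2}|Du(x)-Du(y)| .$$
The next lemma dominates a local change of the operator by a local source of proportional size, although $D^2u$ may be unbounded. It is a localized version of the continuous dependence estimates for viscosity solutions \cite{JK}, and it exploits uniform ellipticity as in \cite{IL}.

\begin{lem}\label{l:sens}
Let $G,G'$ be admissible and periodic. Let $a\ge0$ be periodic, with
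$$|G(X,x)-G'(X,x)|\le(1+|X|)\max_{|z-x|_\infty\le\ell}a_z .$$
Then $u=U(G)$ and $h=h(u)$ satisfy
$$U(G',-C_1hf_a)\le u\le U(G',C_1hf_a),$$
where $C_1$ depends only on $d$, $\Lambda$, the constant of $G$ and $\|G'(0,\cdot)\|$.
\end{lem}

\begin{proof}
We prove the upper bound; the lower one follows by passing to $-G(-X,x)$ and $-G'(-X,x)$. Let $v=U(G',C_1hf_a)$, and suppose that $u-v$ has maximum $m>0$ at $x_0$. Let $t_0$ be the supremum of $|G-G'|(X,x)/(1+|X|)$ over $X\in\Sd$ and $x\in\overline B_1(x_0)$. Then $t_0\le C$, and $t_0\le f_a$ in $\overline B_1(x_0)$ by the choice of $\xi$.

Fix $t\in(t_0,t_0+1)$ and let $\ep=ct/h$, with $c$ so small that $h\ep\le\frac14$. Let $p=Du(x_0)$, and let $(x,y)$ be a maximum point in $\overline B_2(x_0)\times\overline B_1(x_0)$ of
$$\Phi(x,y)=u(x)-v(y)-p\cdot(x-y)-\frac{|x-y|^2}{2\ep}-h^2\ep|y-x_0|^2 .$$
The function $u(x)-p\cdot x$ is $h$-Lipschitz in $\overline B_2(x_0)$. Hence $\Phi(x,y)\ge\Phi(y,y)$ gives $|x-y|\le2h\ep\le\frac12$. Moreover
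$$m\le\Phi(x,y)\le m+\tfrac12h^2\ep-h^2\ep|y-x_0|^2,$$
so the maximum is interior. Since $|p|\le CL^2$ by \eqref{crude}, the first of these inequalities also gives $L^{-2}(u(x)-v(y))\ge L^{-2}m-Ct$.

The maximum principle for semicontinuous functions \cite[Theorem 3.2]{CIL} provides $X,Y\in\Sd$ with
\begin{equation}\label{matrix}
-\frac3\ep I_{2d}\le\begin{pmatrix}X&0\\0&-Y\end{pmatrix}\le\frac3\ep\begin{pmatrix}I_d&-I_d\\-I_d&I_d\end{pmatrix},
\end{equation}
$$G(X,x)\ge L^{-2}u(x),\qquad G'(Y-2h^2\ep I_d,y)+C_1hf_a(y)\le L^{-2}v(y).$$
Subtracting, and using $X\le Y$ and $|x-y|\le Ct$, we obtain
\begin{equation}\label{subtract}
L^{-2}m+C_1ht_0\le Ct(1+|X|)-\tr(Y-X)+Ch^2\ep .
\end{equation}
Let $Xe=\mu e$ with $|e|=1$ and $|\mu|=|X|\le3/\ep$. Testing \eqref{matrix} with the vector $((1+s)e,e)$ gives $2s\mu\le\tr(Y-X)+6s^2/\ep$. The choice $s=\ep\mu/6$ shows that $\tr(Y-X)\ge\ep|X|^2/6$.

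The right side of \eqref{subtract} is therefore at most $C(t+t^2/\ep+h^2\ep)\le C_2ht$, where $C_2$ does not depend on $C_1$. Taking $C_1=C_2$ and letting $t\downarrow t_0$, we contradict $m>0$.
\end{proof}

\subsection*{Improvement of flatness}
The last deterministic ingredient is a compactness argument in the manner of Avellaneda and Lin \cite{AvL}.

\begin{lem}\label{l:flat}
There are $\alpha,\nu,\mu\in(0,1)$, depending only on $d$ and $\Lambda$, with the following property. Let $G(X,x)$ and $\overline G(X)$ be admissible, with arbitrary constants, and let $\overline G(0)=0$. Suppose that for each $|X|\le1/\mu$ there is $\phi_X$ with
$$G(X+D^2\phi_X,x)=\overline G(X)\quad\text{and}\quad|\phi_X|\le\mu\quad\text{in }B_1 .$$
If $|v|\le1$ and $|G(D^2v,x)|\le\mu$ in $B_1$, then $\sup_{B_\nu}|v-l|\le\nu^{1+\alpha}$ for some affine $l$.
\end{lem}

\begin{proof}
Let $\alpha=\alpha_0/2$. Choose $\nu<\frac12$ so that every solution, bounded by $1$ in $B_1$, of an admissible equation $\overline G(D^2v)=0$ with $\overline G(0)=0$ is within $\frac12\nu^{1+\alpha}$ of an affine function in $B_\nu$.

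Suppose that the claim fails for $G_n,\overline G_n,\phi_{X,n},v_n$ with $\mu_n\to0$. By \eqref{diff} and the Krylov--Safonov estimate, the functions $v_n-\phi_{0,n}$ are locally equicontinuous. Along a subsequence, $v_n\to v$ and $\overline G_n\to\overline G$ locally uniformly. If a paraboloid $q$ with Hessian $X$ touches $v$ strictly from above, then $v_n-q-\phi_{X,n}$ has an interior local maximum for large $n$. There \eqref{diff} gives $0\ge-\mu_n-\overline G_n(X)$, so $\overline G(X)\ge0$. Arguing in the same way from below, we find $\overline G(D^2v)=0$. This contradicts the choice of $\nu$.
\end{proof}

\section{The convergence rate for the cell problem}\label{s:cell}

\noindent We study the approximate correctors
$$u_L^I=u_L^I(\cdot\,;P)=U\big(F_L^I(P+\cdot,\cdot)\big).$$
The main result of this section concerns the medium without layers.

\begin{thm}\label{t:cell}
We have $\|L^{-2}u_L^\emptyset-\oF(P)\|\prec L^{-1-\sigma}$ and $h(u^\emptyset_L)\prec1$.
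\end{thm}

\noindent The proof alternates between two lemmas. The first turns a rate into a bound on $h$, and the second turns a bound on $h$ into a better rate. We state both with layers, for later use; here $\theta$ is fixed. For $\gamma>0$ let $\cH(I,\gamma)$ be the assertion that, for all data and all $F,F_0,\theta,P$ with these data,
$$\|L^{-2}u_L^J-\oF(P)\|\prec L^{-\gamma}\quad\text{for every }J\subset I .$$
We also introduce the local correctors $\phi=\phi^I_{M,y,r}$, which solve
$$F_L^I(M+D^2\phi,x)=\oF(M)\ \text{ in }B_r(y),\qquad\phi=0\ \text{ on }\partial B_r(y).$$

\begin{lem}\label{l:reg}
Assume $\cH(I,\gamma)$ with $\gamma\in(0,1]$. Then, for each fixed $\ep\in(0,1)$,
\begin{equation}\label{local}
\sup\Big\{\frac{\|\phi^I_{M,y,r}\|}{(1+|M|)\,r^{2-\gamma}}:\ y\in\R^d,\ |M|\le L^3,\ L^\ep\le r\le\frac L8\Big\}\prec1 .
\end{equation}
Moreover $h(u_L^I)\prec L^{(1-\alpha-\gamma)_+}$.
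\end{lem}

\begin{proof}
{\it The local correctors.} For an integer $N\in[L^\ep,L]$ and $z\in\Z^d\cap[-L,L]^d$, let $\omega^{N,z}$ be the $N$-periodic family which agrees with $\omega^L$ on $z+\{0,\dots,N-1\}^d$. It has the law of $\omega^N$. For $J\subset I$, build $F_N^J$ and $u_N^J(\cdot\,;M)$ from $\omega^{N,z}$. Then $v=u_N^J(\cdot\,;M)-N^2\oF(M)$ solves
$$F_N^J(M+D^2v,x)=\oF(M)+N^{-2}v .$$
Let $t=1+|M|$. The operators $t^{-1}F(M+tX,x,\omega)$ and $t^{-1}F_0(M+tX)$ satisfy our hypotheses with data independent of $M$. Applying $\cH(I,\gamma)$ to them, with period $N$ and at the Hessian $0$, gives $\|v\|\prec tN^{2-\gamma}$. Since $v$ is $CN^2$-Lipschitz in $M$, a union bound over a $1/L$-net shows that this holds simultaneously for all $N,z,J$ and $|M|\le L^3$.

Consider now $B_r(y)$, where by periodicity $y\in[-L/2,L/2]^d$. Take $N=\lceil4r\rceil$, and choose $z$ so that $z+[0,N-1]^d$ contains all points within $|\cdot|_\infty$-distance $\ell$ of the ball. Let $J$ be the set of $i\in I$ such that the ball meets $\{|x_i|\le w\}$. Then $F_L^I=F_N^J$ in the ball. By \eqref{diff} and the maximum principle, $\|\phi^I_{M,y,r}\|\le C\|v\|$. This proves \eqref{local}.
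\vskip.05in

\noindent{\it The iteration.} Write $u=u_L^I$ and $\ep'=\ep\gamma/2$. We work on the likely event where the supremum in \eqref{local} is at most $L^{\ep'}$ and $\|L^{-2}u-\oF(P)\|\le L^{\ep'-\gamma}$. Let
$$E(r)=r^{-2}\sup_y\,\min_{l\text{ affine}}\,\sup_{B_r(y)}|u-l| .$$
Fix $r\in[L^\ep,L/8]$, a point $y$ and an optimal $l$, and put $A=\max\{E(r),L^{2\ep'}r^{-\gamma}\}$. Note that $A\le CL^2$. We apply Lemma \ref{l:flat} to
$$v(x)=\frac{(u-l)(y+rx)}{Ar^2},\qquad\phi_X(x)=\frac{\phi^I_{P+AX,y,r}(y+rx)}{Ar^2},$$
$$G(X,x)=\frac{F_L^I(P+AX,y+rx)-\oF(P)}A,\qquad\overline G(X)=\frac{\oF(P+AX)-\oF(P)}A .$$
Its hypotheses hold for large $L$. Indeed $|G(D^2v,x)|\le L^{-\ep'}$ and, for $|X|\le1/\mu$,
$$|\phi_X|\le L^{\ep'}r^{-\gamma}\big(C/A+1/\mu\big)\le CL^{-\ep'} .$$
We conclude that
$$(\nu r)^{1-\alpha}E(\nu r)\le\max\big\{r^{1-\alpha}E(r),\,L^{2\ep'}r^{1-\alpha-\gamma}\big\}.$$
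We start from $r=L/8$, where $E(r)\le64L^{\ep'-\gamma}$, and stop at the first radius $r$ below $L^\ep$. There $r^{1-\alpha}E(r)\le CL^{2\ep'+(1-\alpha-\gamma)_+}$ and $r\ge4$. Applying \eqref{C1} to $u-l$ in each ball $B_4(y)$, we get
$$h(u)\le C\big(1+r^2E(r)\big)\le CL^{3\ep+(1-\alpha-\gamma)_+}.$$
Since $\ep$ is arbitrary, the proof is complete.
\end{proof}

\noindent The next lemma is the only place where (G) or (C) is used directly.

\begin{lem}\label{l:conc}
Let $H$ be a fixed nonnegative power of $L$. If $h(u_L^I)\prec H$, then $\|u_L^I-\E u_L^I\|\prec HL^{1-\sigma}$.
\end{lem}

\begin{proof}
We identify $\omega$ with its $L^d$ entries in one period. For an event $\mathcal A$ define
$$D(\omega,\mathcal A)=\inf_{\omega'\in\mathcal A}|\omega-\omega'|_2\quad\text{under (G)},$$
$$D(\omega,\mathcal A)=\sup_{|m|_2\le1}\,\inf_{\omega'\in\mathcal A}\sum_z|m_z|\one_{\{\omega_z\ne\omega'_z\}}\quad\text{under (C)}.$$
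The inequalities of Maurey \cite{M} and of Talagrand \cite[Theorem 4.1.1]{T} state, in the respective cases, that
\begin{equation}\label{isop}
\Prob[\mathcal A]\ \Prob[D(\cdot,\mathcal A)\ge t]\le e^{-t^2/4}\quad\text{for all }t>0 .
\end{equation}

Fix $x$ and $\ep>0$. Let $Z(\omega)=u_L^I(x)$, and let $\Omega_0$ be the likely event $\{h(u_L^I)\le L^\ep H\}$. Let $G_\omega$ denote $F_L^I(P+\cdot,\cdot)$ in the medium $\omega$, and set $Z_\omega(a)=U(G_\omega,f_a)(x)$. By Lemma \ref{l:l2}, the function $Z_\omega$ is $CL^{1-\sigma}$-Lipschitz for $|\cdot|_2$, and $Z_\omega(0)=Z(\omega)$. For $\omega'\in\Omega_0$ and arbitrary $\omega$, Lemma \ref{l:sens} with $G=G_{\omega'}$ and $G'=G_\omega$ gives
$$Z(\omega')\ge Z_\omega(-CL^\ep Ha).$$
Here $a_z=|\omega_z-\omega'_z|$ under (G), and $a_z=\one_{\{\omega_z\ne\omega_z'\}}$ under (C).

We claim that, with $\Gamma=CL^{\ep}HL^{1-\sigma}$,
\begin{equation}\label{onesided}
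Z(\omega)\le s+\Gamma D\big(\omega,\Omega_0\cap\{Z\le s\}\big)\quad\text{for all $\omega$ and $s$.}
\end{equation}
Under (G) this follows from the Lipschitz bound. Under (C) the function $Z_\omega$ is also convex, because the average of two classical solutions is a supersolution for the averaged source. Let $m$ be a subgradient of $Z_\omega$ at $0$. It does not depend on $\omega'$, it satisfies $|m|_2\le CL^{1-\sigma}$, and $Z(\omega)\le Z(\omega')+CL^\ep H\sum_z|m_z|a_z$. This gives \eqref{onesided} again.

By \eqref{isop} and \eqref{onesided},
$$\Prob\big[\Omega_0\cap\{Z\le s\}\big]\ \Prob[Z>s+\Gamma t]\le e^{-t^2/4}.$$
Let $s_0$ be a median of $Z$ and $t=L^\ep$. The choices $s=s_0$ and $s=s_0-2\Gamma t$ show that $|Z-s_0|\le2\Gamma t$ is likely. Hence $Z-s_0\prec HL^{1-\sigma}$. By \eqref{crude} we may replace the median by the mean, and pass to the supremum in $x$ through a net.
\end{proof}

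\begin{proof}[Proof of Theorem \ref{t:cell}]
Write $u_L=u_L^\emptyset$.
\vskip.05in

\noindent{\it The initial rate.} In a ball of radius $L/4$ centered at a lattice point, $F_L^\emptyset$ has the same law as $F$. By \eqref{AS}, it is likely that $\|\phi^\emptyset_{P,y,L/4}\|\le m:=CL^{2-\gamma_0}$ for all $y\in\Z^d$. Let $u_L$ have its maximum at $x_0$, and let $\phi$ be the local corrector of this family centered at a nearest lattice point. The function
$$u_L-\phi-3m(8/L)^2|x-x_0|^2$$
has its maximum over $\overline B_{L/8}(x_0)$ at an interior point $x_1$, and $u_L(x_1)\ge u_L(x_0)-2m$. By \eqref{diff}, $L^{-2}u_L(x_1)-\oF(P)\le CmL^{-2}$. The minimum is treated in the same way, so $\cH(\emptyset,\gamma_0)$ holds.
\vskip.05in

\noindent{\it The improvement.} Assume $\cH(\emptyset,\gamma)$ with $\gamma\le1$, and set
$$H=L^{(1-\alpha-\gamma)_+},\qquad\gamma'=1+\sigma-(1-\alpha-\gamma)_+ .$$
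Lemmas \ref{l:reg} and \ref{l:conc} give $h(u_L)\prec H$ and $\|u_L-\E u_L\|\prec L^{2-\gamma'}$. The function $\E u_L$ is $C^1$ and $\Z^d$-periodic, so its gradient vanishes somewhere in each unit cube. Thus $\osc\E u_L\le C\,\E h(u_L)\prec H$. With $\lambda_L=L^{-2}\E u_L(0)$ we obtain
$$\|L^{-2}u_L-\lambda_L\|\prec L^{-\gamma'}.$$
The operators $F_L^\emptyset$ and $F_{2L}^\emptyset$ coincide in the ball of radius $L/4$ about the center of $[0,L)^d$. We apply \eqref{diff} and Lemma \ref{l:loc}(i) in this ball to $\pm(u_L-u_{2L})$, whose oscillation is $\prec L^{2-\gamma'}$. The result is $|\lambda_L-\lambda_{2L}|\le C_\ep L^{\ep-\gamma'}$ for each $\ep>0$. By $\cH(\emptyset,\gamma)$ we know that $\lambda_L\to\oF(P)$. Summing over the periods $2^nL$ proves $\cH(\emptyset,\gamma')$.

Since $\gamma'\ge\min\{1+\sigma,\gamma+\alpha\}$, finitely many steps give $\cH(\emptyset,1)$. One more step, with $\gamma=1$, gives both claims.
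\end{proof}

\begin{cor}\label{c:layers}
Uniformly in $\theta$ and $w\in[1,L/2)$, for every $I$,
$$\|u_L^I-u_L^\emptyset\|\prec wL\qquad\text{and}\qquad\oF_L(P)-\oF(P)\prec w/L .$$
If $\theta$ is fixed, then \eqref{local} holds with $\gamma=1$, $h(u_L^I)\prec1$ and $\|u_L^I-\E u_L^I\|\prec L^{1-\sigma}$.
\end{cor}

\begin{proof}
Use Lemma \ref{l:sens} with $G=F_L^\emptyset(P+\cdot,\cdot)$, $G'=F_L^I(P+\cdot,\cdot)$ and $a_z=C\sum_i\one_{N_i(w+1)}(z)$. Lemma \ref{l:bar} gives $S[f_a]\le CwL$. The first two bounds now follow from \eqref{S} and Theorem \ref{t:cell}. In particular $\cH(I,1)$ holds, and Lemmas \ref{l:reg} and \ref{l:conc} give the rest.
\end{proof}

\section{The expansion for thin layers}\label{s:thin}

\noindent In this section $d\ge3$, so that $\sigma>0$, and $\theta$ is fixed. We work at the intermediate scale
$$s=L^{1-\sigma/2},\qquad\text{for which}\qquad s^2/L=L^{1-\sigma}.$$

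\subsection*{The jump across one seam}

\begin{prop}\label{p:kink}
For each $i$ there is a deterministic, locally H\"older continuous function $\kappa_i:\Sd\to\R$ with the following property. For each $P$ there is a function $v_L^i$, which differs from $u_L^{\{i\}}$ by an affine function of $x_i$, such that uniformly in the slab $\{|x_i|\le s\}$
\begin{equation}\label{kink}
v_L^i-\tfrac12\kappa_i(P)|x_i|\prec L^{1-\sigma},\qquad F_L^{\{i\}}(P+D^2v^i_L,x)-\oF(P)\prec L^{-1}.
\end{equation}
If $\theta=0$, then $\kappa_i=0$.
\end{prop}

\begin{proof}
The second bound follows from Theorem \ref{t:cell} and Corollary \ref{c:layers}, since its left side equals $L^{-2}u_L^{\{i\}}-\oF(P)$.
\vskip.05in

\noindent{\it The profile.} Let $V=u_L^{\{i\}}-u_L^\emptyset$. By Corollary \ref{c:layers},
$$\|V\|\prec L,\qquad h(V)\prec1,\qquad\|V-\E V\|\prec L^{1-\sigma}.$$
Integrating along a segment of length $t\ge1$ gives $\|DV\|\le2\|V\|/t+Ch(V)t$. The choice $t=L^{1/2}$ shows that $\|DV\|\prec L^{1/2}$, and therefore $\|D\E V\|\prec L^{1/2}\le L^{1-\sigma}$. The function $\E V$ is invariant under integer translations orthogonal to $e_i$. Setting $g(t)=\E V(te_i)$, we deduce that
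\begin{equation}\label{oneD}
\sup_x|V(x)-g(x_i)|\prec L^{1-\sigma},\qquad\|g'\|\prec L^{1/2}.
\end{equation}

Let $m=L^{-2}\|V\|$, so that $m\prec1/L$. In the slab $\{w<x_i<s\}$ the two operators coincide, and \eqref{diff} gives $\M^+(D^2(\pm V))\ge-m$ there. Let $l$ be the affine function which agrees with $g$ at $w$ and $s$. We compare $\pm(V-l(x_i))$ with $\frac m2(x_i-w)(s-x_i)$, using \eqref{oneD} on the boundary and periodicity in the other variables. This gives, uniformly in the slab,
$$V-l(x_i)\prec L^{1-\sigma}+s^2/L=2L^{1-\sigma}.$$
The same argument applies in $\{-s<x_i<-w\}$. Since $w$ is fixed, \eqref{oneD} allows us to move the nodes $\pm w$ to $0$. Thus, in $\{|x_i|\le s\}$, the function $V$ differs by $\prec L^{1-\sigma}$ from the piecewise affine interpolation of $g$ at $-s,0,s$. This interpolation is an affine function plus $\frac12\kappa_L|x_i|$, where
$$\kappa_L=\frac{g(s)+g(-s)-2g(0)}s$$
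is deterministic. Since $\osc u_L^\emptyset\prec L^{1-\sigma}$, we have found $v_L^i$ satisfying \eqref{kink} with $\kappa_L$ in place of $\kappa_i(P)$.
\vskip.05in

\noindent{\it The convergence of $\kappa_L$.} Let $L\le L'\le2L$. The numbers $\kappa_L$ and $\kappa_{L'}$ depend only on the laws of the two media. We may therefore periodize $\omega$ from cubes centered at the origin, so that $F_L^{\{i\}}=F_{L'}^{\{i\}}$ in $B_s$. Let $k=\frac12|\kappa_L-\kappa_{L'}|$. For one choice of sign, $v=\pm(v_L^i-v_{L'}^i)$ satisfies
$$\big|v+k|x_i|\big|\le m_1,\qquad\M^+(D^2v)\ge-m_2\quad\text{in }B_s,$$
with $m_1\prec L^{1-\sigma}$ and $m_2\prec1/L$. The function $\tilde v=v+kx_i^2/s$ has $\M^+(D^2\tilde v)\ge2k/s-m_2$ and $\tilde v\le m_1$ in $B_s$, and $\tilde v(0)\ge-m_1$. Lemma \ref{l:loc}(i) gives
$$k\le C(m_2s+m_1/s)\prec L^{-\sigma/2}.$$
Hence $\kappa_L$ converges to a limit $\kappa_i(P)$, and $\kappa_L-\kappa_i(P)\prec L^{-\sigma/2}$. Since $sL^{-\sigma/2}=L^{1-\sigma}$, this proves \eqref{kink}.

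Finally, comparison gives $|\kappa_L(P)-\kappa_L(P')|\le CL^2|P-P'|$. Therefore
$$|\kappa_i(P)-\kappa_i(P')|\le C\big(L^2|P-P'|+L^{-\sigma/3}\big)$$
for all large $L$, which implies H\"older continuity. If $\theta=0$, then $V=0$.
\end{proof}

\subsection*{The proof of Theorem \ref{t:thin}}
Fix $|P|\le R$. Let $K=\diag(\kappa_1,\dots,\kappa_d)$, $Q=P-K/L$ and $u=u_L^\emptyset(\cdot\,;Q)$. Let $\psi$ be the continuous periodic function with
$$\psi(x)=-\sum_i\frac{\kappa_i}{2L}\Big(x_i-\frac L2\Big)^2\quad\text{in }[0,L]^d .$$
It is Lipschitz uniformly in $L$, and $P+D^2\psi=Q$ away from the seams. For $|x_i|\le L$ its $i$-th term equals a constant plus $\frac12\kappa_i|x_i|-\kappa_ix_i^2/(2L)$.

Fix $\ep>0$ and set $\rho=s/3$. We work on the likely event where the following bounds hold with the factor $L^\ep$: Theorem \ref{t:cell} at $Q$, the estimates \eqref{kink} for all $i$, and \eqref{local} for $F_L$ with $\gamma=1$ at the radius $\rho$. In particular $\osc u\le2L^{\ep+1-\sigma}$. With the barriers of Lemma \ref{l:bar} define
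$$b=L^{2\ep}\Big(\frac1L\sum_ib_{i,3\rho}+\frac1\rho\sum_{i<j}b_{ij,3\rho}\Big).$$
Then
\begin{equation}\label{Mb}
\M^+(D^2b)\le\mathcal E-\frac{L^{2\ep}}L\sum_i\one_{N_i(3\rho)}-\frac{L^{2\ep}}\rho\sum_{i<j}\one_{N_{ij}(3\rho)},
\end{equation}
where
$$\mathcal E=CL^{2\ep-1}\big(\rho/L+(\rho/L)^\delta\big)\le CL^{2\ep-1-\sigma\delta/2}.$$
Let $\chi$ solve \eqref{cell}. Let $x_0\in[-L/2,L/2]^d$ be a maximum point of the periodic function $\chi-\psi-u-b$, and put $J=\{i:|x_{0,i}|\le2\rho\}$. We show that, for large $L$,
\begin{equation}\label{upper}
\oF_L(P)\le\oF(Q)+L^{\ep-1-\sigma}+\mathcal E .
\end{equation}

\noindent{\it Case 1: $J=\emptyset$.} Near $x_0$ we have $F_L=F_L^\emptyset$ and $F_L(P+D^2(\psi+u),x)=L^{-2}u$. Hence \eqref{diff} gives $\oF_L(P)-L^{-2}u(x_0)\le\M^+(D^2b(x_0))\le\mathcal E$, and \eqref{upper} follows.
\vskip.05in

\noindent{\it Case 2: $J=\{i\}$.} The ball $B=B_\rho(x_0)$ lies in $\{|x_i|\le s\}\subset N_i(3\rho)$ and meets no layer in another direction. Thus $F_L=F_L^{\{i\}}$ in $B$, and there is an affine $l$ with
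$$\psi=l+\tfrac12\kappa_i|x_i|+O(s^2/L)\quad\text{in }B.$$
We apply Lemma \ref{l:loc}(ii) with $\Psi=\psi+u$ and $\phi=v_L^i+l$. By \eqref{kink} and $|\oF(P)-\oF(Q)|\le C/L$, we may take $\lambda'=\oF(Q)+CL^{\ep-1}$. Also
$$\rho^{-2}\osc_B(\phi-\Psi)\le C\rho^{-2}L^{\ep+1-\sigma}\le CL^{\ep-1}.$$
With \eqref{Mb} we get $\oF_L(P)\le\oF(Q)+CL^{\ep-1}-L^{2\ep-1}+\mathcal E$, which implies \eqref{upper}.
\vskip.05in

\noindent{\it Case 3: $|J|\ge2$.} Now $B=B_\rho(x_0)$ lies in some $N_{ij}(3\rho)$. We apply Lemma \ref{l:loc}(ii) with the same $\Psi$, the local corrector $\phi=\phi_{P,x_0,\rho}$ of $F_L$, and $\lambda'=\oF(P)$. Each of $\phi$, $\psi$ and $u$ oscillates by at most $CL^\ep\rho$ in $B$. Therefore
$$\oF_L(P)\le\oF(Q)+\frac CL+\frac{CL^\ep}\rho-\frac{L^{2\ep}}\rho+\mathcal E,$$
and \eqref{upper} holds again.
\vskip.05in

All the bounds that we used are two-sided. The same argument at a minimum point of $\chi-\psi-u+b$ gives the lower bound, and so
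$$\oF_L(P)-\oF\big(P-K(P)/L\big)\prec L^{-1-\sigma\delta/2}.$$
Since $\oF_L$ and $\oF$ are uniformly Lipschitz and $K$ is H\"older continuous, a net of polynomial size makes this bound uniform in $|P|\le R$. For $d\ge3$, \eqref{exponents} gives $\sigma\delta/2\ge1/(32\Lambda^2)>\beta$. \qed

\subsection*{The optimality of the rate}

\begin{proof}[Proof of Proposition \ref{p:sharp}]
Let $v$ be the function $v_L^i$ for $F_0+t$ minus the one for $F_0+t'$, and let $k=\kappa_i^t-\kappa_i^{t'}$. By \eqref{kink} and \eqref{diff}, in $\{|x_i|\le s\}$ we have
$$\big|v-\tfrac12k|x_i|\big|\le m_1,\qquad\M^+(D^2v)\ge(t'-t)\theta(x_i)-m_2,$$
with $m_1\prec L^{1-\sigma}$ and $0\le m_2\prec1/L$. Let $g$ solve $g''=\Lambda^{-1}(t'-t)\theta-m_2$ with $g(\pm s)=0$. Then $\M^+(D^2(v-g(x_i)))\ge0$. Since $v$ is periodic in the other variables, the maximum principle gives $v\le g(x_i)+\frac12ks+m_1$. At $x_i=0$ this yields
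$$\frac{ks}2\ge-g(0)-2m_1\ge\frac{s-w}{2\Lambda}(t'-t)\int_\R\theta-\frac{m_2s^2}2-2m_1 .$$
Dividing by $s$ and letting $L\to\infty$ proves the inequality. By ellipticity,
$$\oF(P-K^{t'}/L)-\oF(P-K^t/L)\ge\frac{d(t'-t)}{\Lambda L}\int_\R\theta .$$
By Theorem \ref{t:thin}, the errors for $t$ and $t'$ cannot both be $o(1/L)$.
\end{proof}

\noindent Even the choice $F_0=\oF$ does not remove the surface term. Let $F=A(x,\omega)\tr X$, where $A(x,\cdot)$ is not constant and its law does not depend on $x$. Then $\oF=\overline A\tr X$ with $1/\overline A=\E[1/A]$, and $\oF_L(P)$ is $\tr P$ times the harmonic mean over a period of $(1-\zeta)A(\cdot,\omega^L)+\zeta\overline A$. For $d\ge3$ it follows that
$$L\big(\oF_L(P)-\oF(P)\big)\longrightarrow d\,\overline A^{\,2}\tr P\int_\R\Big(\frac1{\overline A}-\E\,\frac1{(1-\theta(t))A+\theta(t)\overline A}\Big)dt .$$
The integral is positive for every $\theta\ne0$, by the strict convexity of $1/x$. When $d=2$ the harmonic mean has, in general, random fluctuations of order $1/L$. Theorem \ref{t:thin} therefore does not extend to the plane, where the exponent in Corollary \ref{c:layers} is optimal.

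\section{The expansion for thick layers}\label{s:thick}

\noindent We now take $\theta=\Theta(\cdot/w)$ as in Theorem \ref{t:thick}, and we set $r=w^{1/2}$. The layer is then a slowly varying mixture of $F$ and $F_0$, which homogenizes in balls of radius $r$.

\begin{lem}\label{l:frozen}
The functions $k_i$ are H\"older continuous with every exponent less than $1$. Moreover, simultaneously for all $y\in\R^d$ and all $M$ in a fixed bounded set, there is a function $\phi$ such that, uniformly in $B_r(y)$,
$$\phi\prec r,\qquad F_L(M+D^2\phi,x)-\oF^{[\zeta(y)]}(M)\prec1/r .$$
\end{lem}

\begin{proof}
The media $F^{[\tau]}$ satisfy our hypotheses with the same data, so Theorem \ref{t:cell} applies to them uniformly in $\tau$. Let $|\tau-\tau'|\le1/N$. We compare their approximate correctors of period $N$ by Lemma \ref{l:sens}, with $a\equiv C/N$. This gives $|\oF^{[\tau]}(M)-\oF^{[\tau']}(M)|\le C_\ep N^{\ep-1}$ for bounded $M$. The first claim follows by ellipticity.

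For the second claim we may assume $y\in[-L/2,L/2]^d$. Take $N=\lceil4r\rceil$ and choose $\omega^{N,z}$ as in the proof of Lemma \ref{l:reg}. In $B_r(y)$ we have $|\zeta-\zeta(y)|\le Cr/w=C/r$. Extend $\zeta$ from this ball to an $N$-periodic Lipschitz function $\tilde\zeta$, with values in $[0,1]$, obeying the same bound. Let $(\tau',M')$ be a point of a fixed $1/r$-net nearest to $(\zeta(y),M)$, and set
\begin{align*}
G(X,x)&=F^{[\tau']}(M'+X,x,\omega^{N,z}),\\
G'(X,x)&=(1-\tilde\zeta(x))F(M+X,x,\omega^{N,z})+\tilde\zeta(x)F_0(M+X).
\end{align*}
There are polynomially many operators $G$, so Theorem \ref{t:cell} with period $N$ holds for all of them at once. Lemma \ref{l:sens} with $a\equiv C/r$, together with the continuity in $\tau$ just proved, then gives $\|N^{-2}U(G')-\oF^{[\zeta(y)]}(M)\|\prec1/r$, where $U$ is taken with period $N$. Since $G'=F_L(M+\cdot,\cdot)$ in $B_r(y)$, we may take $\phi=U(G')-N^2\oF^{[\zeta(y)]}(M)$.
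\end{proof}

\begin{proof}[Proof of Theorem \ref{t:thick}]
Since $k_i(0)=0$, the function $k_i(\theta_L)$ has mean $\eta K_i^*$ over a period. Hence there is a periodic $C^2$ function $\psi(x)=\sum_i\psi_i(x_i)$ with
$$\psi_i''=k_i(\theta_L)-\eta K_i^* .$$
Let $Q=P-\eta K^*$, so that $P+D^2\psi=Q$ outside the layers. Fix $\ep>0$. We work on the likely event where the bounds of Lemma \ref{l:frozen}, and \eqref{local} with $I=\emptyset$, $\gamma=1$ and radii at least $w/8$, hold with the factor $L^\ep$. Let $\mathcal T=\{2^nw:n\ge0,\ 2^nw\le L\}$ and
$$b=L^{2\ep}\Big(\sum_i\sum_{t\in\mathcal T}\frac1t\,b_{i,4t}+\Big(\frac1r+\eta\Big)\sum_ib_{i,3w}+\sum_{i<j}b_{ij,3w}\Big).$$
By Lemma \ref{l:bar}, $\M^+(D^2b)$ is at most
$$\mathcal E=CL^{2\ep}\Big(\frac{\log L}L+\Big(\frac1r+\eta\Big)\eta+\eta^{1+\delta}\Big)$$
minus the corresponding combination of indicator functions.

Let $\chi$ solve \eqref{cell}, let $x_0\in[-L/2,L/2]^d$ maximize $\chi-\psi-b$, and put $J=\{i:|x_{0,i}|\le2w\}$. We apply Lemma \ref{l:loc}(ii) with $\Psi=\psi$ in a ball $B$ about $x_0$. Call the sum of $\lambda'-\oF(Q)$ and the oscillation term in that lemma the {\it local error}.
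\vskip.05in

\noindent{\it Case 1: $J=\emptyset$.} Choose $t\in\mathcal T$ with $t\le\min_i|x_{0,i}|<2t$, so that $2w\le t\le L/2$. The ball $B=B_{t/8}(x_0)$ meets no layer and lies in some $N_i(4t)$. For $\phi=\psi+\phi^\emptyset_{Q,x_0,t/8}$ the local error is at most $CL^\ep/t$.
\vskip.05in

\noindent{\it Case 2: $J=\{i\}$.} Take $B=B_r(x_0)\subset N_i(3w)$ and $\tau=\zeta(x_0)=\theta_L(x_{0,i})$. The matrix
$$M=P+D^2\psi(x_0)=P+k_i(\tau)\,e_i\otimes e_i-\eta K^*$$
satisfies $\oF^{[\tau]}(M)\le\oF(Q)+C\eta$, by the definition of $k_i$. Let $\phi$ be the second-order Taylor polynomial of $\psi$ at $x_0$ plus the function given by Lemma \ref{l:frozen} for this $M$. By the H\"older continuity of $k_i$, the Taylor remainder is at most $CL^\ep r$ in $B$. The local error is thus at most $CL^\ep(1/r+\eta)$.
\vskip.05in

\noindent{\it Case 3: $|J|\ge2$.} The ball $B=B_1(x_0)$ lies in some $N_{ij}(3w)$. If $\phi$ is the tangent plane of $\psi$ at $x_0$, the local error is at most $C$.
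\vskip.05in

In each case, for large $L$, the local error is smaller than the indicator term subtracted from $\mathcal E$ on $B$. Hence $\oF_L(P)\le\oF(Q)+\mathcal E$. The lower bound follows in the same way at a minimum point of $\chi-\psi+b$. Since $1/L=\eta/w$, we have $\mathcal E\le CL^{3\ep}\eta(\eta^\delta+w^{-1/2})$, and the theorem follows.
\end{proof}

\end{document}
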